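\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{ques}[theorem]{Question}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\E}{\mathbb{E}}
\newcommand{\depth}{\mathrm{depth}}

\begin{document}

\title{Finding Late Locations in a Query-Bounded Communication Game}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a game of Gilmer, Kouck\'y and Saks, Alice fills an array in an order she does not control, and Bob tries to find the location that was filled last. Drucker conjectured that if Bob has only query access to the array, then he needs $n^{\Omega(1)}$ queries to touch this location, even when the order is random. We prove this for every fixed alphabet size $w$, with an explicit exponent $\beta_w$, where $\beta_2=0.5148\ldots$. It follows that every evasive function on $n$ bits, total or partial, has randomized query complexity $\Omega(n^{0.5148})$.

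We then solve the version of the game with many targets. The largest fraction of Bob's queries that a protocol can direct to the last $\rho n$ locations is $\Theta(\rho^{\beta_w})$.

The number $1+1/\beta_2$ is the exponent in Kothari's recent bound $D(f)=O(R(f)^{2.943})$. We do not improve that bound. Our protocol shows that it cannot be improved by a better shrinkage exponent for decision trees whose variables are fixed in random order.
\end{abstract}

\section{Introduction}

\subsection{A Communication Game with Queries}
We study a variant of a game due to Gilmer, Kouck\'y and Saks \cite{gks} and, independently, Drucker \cite{drucker}. Fix integers $n,w\geq 2$ and the alphabet $\Sigma=\mathbb{Z}_w$. An array has $n$ empty {\em locations}, which {\em arrive} in the order of a permutation $\sigma=(\sigma_1,\ldots,\sigma_n)$. For $i<n$, Alice sees $\sigma_1,\ldots,\sigma_i$ and must then permanently write a symbol in location $\sigma_i$. Location $\sigma_n$ receives a symbol $b$ that she does not choose. In the original game Bob reads the whole array and names a short list containing $\sigma_n$.

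Here Bob pays for what he reads. A {\em protocol with $t$ queries} consists of a rule for Alice and a probability distribution over decision trees of depth at most $t$ for Bob. The permutation $\sigma$ and the symbol $b$ are uniformly random. Bob {\em succeeds} if he queries $\sigma_n$; he need not know that he has done so. Let $q_w(n)$ be the least $t$ for which some protocol succeeds with probability at least $1/3$.

As an example, let $w=2$ and view the $n=2^d$ locations as the leaves of a complete binary tree of NAND gates. When a leaf arrives, Alice finds the highest node whose subtree it completes, and writes the bit that gives this node the value 1. The value of the root then depends on $b$, so any correct evaluation of the tree queries $\sigma_n$. The tree can be evaluated with $O(n^{0.754})$ expected queries \cite{sw}, so $q_2(n)=O(n^{0.754})$ for these $n$. Drucker proposed that some polynomial cost is unavoidable.

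\begin{conjecture}[Drucker \cite{drucker}]\label{conj}
There is a $\delta>0$ such that $q_2(n)=\Omega(n^{\delta})$.
\end{conjecture}

Define $\kappa=\kappa_w>0$ and $\beta=\beta_w\in(0,1)$ by
\begin{equation}\label{eq:def}
\kappa e^{1+\kappa}=w-1,\qquad \frac1\beta+\ln\beta=1+\kappa .
\end{equation}
Numerically $\beta_2=0.5148\ldots$ and $\beta_3=0.436\ldots$, and $\beta_w\sim 1/\ln w$ for large $w$.

\begin{theorem}\label{thm:lower}
Let $1\leq k\leq n$. In any protocol with $t$ queries, the probability that Bob queries at least one of the last $k$ locations is at most
\[
t\left(\frac{k+1}{n+1}\right)^{\beta_w}.
\]
In particular $q_w(n)=\Omega(n^{\beta_w})$, and Conjecture~\ref{conj} is true.
\end{theorem}

The original game behaves differently: there, three symbols already allow lists of size $O(\log n)$ \cite{gks}.

To see whether the exponent is an artifact of the proof, we count all of Bob's late queries. For $0<\rho<1$, the {\em yield} of a protocol with $t$ queries is the expected number of queried locations among the last $\lfloor\rho n\rfloor$, divided by $t$. Let $Y_w(\rho)$ be the supremum of the yield over all $n$, $t$ and protocols. Nonadaptive queries have yield at most $\rho$. Our main result determines $Y_w(\rho)$ up to a constant factor.

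\begin{theorem}\label{thm:yield}
For each $w\geq2$ there is a constant $C_w$ such that, for all $0<\rho<1$,
\[
\rho^{\beta_w}\leq Y_w(\rho)\leq C_w\,\rho^{\beta_w}.
\]
\end{theorem}

\subsection{Connection to Randomized Query Complexity}
The game was introduced in the hope that an arbitrary adversary argument would give a lower bound on sensitivity. The query version does this for randomized algorithms. For a possibly partial function $f$ on $\Sigma^n$, write $D(f)$ for its deterministic query complexity and $R(f)$ for its randomized query complexity with error $1/3$. The function is {\em evasive} if $D(f)=n$.

\begin{corollary}\label{cor:evasive}
Let $f$ be a possibly partial function on $\Sigma^n$ and let $1\leq k\leq n$. If $D(f)>n-k$, then $R(f)\geq\frac13\left(\frac{n+1}{k+1}\right)^{\beta_w}$. In particular, an evasive function on $n$ bits has $R(f)=\Omega(n^{0.5148})$.
\end{corollary}

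It matters that $D(f)$ is very close to $n$. Distinguishing strings of weight at most $n/3$ from strings of weight at least $2n/3$ has $D(f)=\Omega(n)$ and $R(f)=O(1)$. Even among total functions there are examples with $D(f)=\Omega(n/\log n)$ and $R(f)=\widetilde O(\sqrt n)$ \cite{abb}.

\subsection{Background on the Game}
The upper bound $\lceil\sqrt n\rceil$ on the list size in the original binary game was improved in \cite{gks,szegedy,ingram,petrenko}, the last of these reaching $O(n^{0.4693})$. The sensitivity conjecture, which motivated the game, was proved by Huang \cite{huang} by a different method. Drucker formulated Conjecture~\ref{conj} as an approach to the Weak Parity problem of Aaronson, Ambainis, Balodis and Bavarian \cite{aabb}. Huang's theorem gives a polynomial lower bound for that problem, and it gives $R(f)=\Omega(\sqrt{\deg(f)})$ for total Boolean functions \cite{abkrt}. These arguments concern special adversaries and do not apply to an arbitrary Alice.

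Nisan \cite{nisan} proved that $D(f)=O(R(f)^3)$ for total Boolean functions. The work closest to ours is Kothari's recent improvement to $D(f)=O(R(f)^{2.943})$ \cite{kothari}. The case $w=2$ of Theorem~\ref{thm:lower} implies his bound in a few lines, with exponent $1+1/\beta_2=2.9423\ldots$. We have not compared the two proofs, but the agreement of the constants suggests that they rest on the same inequality. The credit for that bound and its exponent is his, and we claim no priority for the binary case of the potential argument in Section~\ref{sec:lower}. The contributions of this paper are the statements for arbitrary protocols, alphabets and partial functions, and above all the matching protocol in Theorem~\ref{thm:yield}.

We had hoped to lower Kothari's exponent and did not succeed. We also do not determine $q_2(n)$, whose exponent remains between $0.5148$ and $0.754$.

The lower bound is a shrinkage argument in the tradition of Subbotovskaya \cite{sub}, except that Alice chooses the values of the restriction. The protocol uses three ideas from information theory: coding for memories with stuck cells \cite{kt}, random binning with side information at the encoder \cite{gp}, and chaining of blocks as in block Markov coding \cite{ceg}.

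\subsection{Outline of the Paper}
In Section~\ref{sec:connection} we turn adversary arguments into protocols and derive Corollary~\ref{cor:evasive}. In Section~\ref{sec:lower} we prove a shrinkage bound, which gives Theorem~\ref{thm:lower} and the upper bound in Theorem~\ref{thm:yield}. In Section~\ref{sec:protocol} we construct the matching protocol and state what it does and does not rule out.

\section{Connection between Randomized Query Complexity and the Game}\label{sec:connection}

The following proposition adapts the reductions in \cite{gks,drucker}.

\begin{proposition}\label{prop:connection}
If $D(f)>n-k$, then there is a protocol with $R(f)$ queries in which, for every $\sigma$ and $b$, Bob queries one of the last $k$ locations with probability at least $1/3$.
\end{proposition}

\begin{proof}
Let $g$ be a partial function and $\ell$ one of its variables. Some value of $\ell$ leaves a restriction of complexity at least $D(g)-1$, since otherwise querying $\ell$ first would compute $g$ with fewer than $D(g)$ queries. Alice writes such a value at each of the first $n-k$ steps, and writes arbitrary symbols afterwards. After $n-k$ steps the restricted function has complexity at least 1. The partial array therefore has two completions $x,y$ in the domain with $f(x)\neq f(y)$.

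Bob runs an optimal randomized algorithm for $f$. A tree that avoids the last $k$ locations on the final array follows the same path on $x$ and on $y$, so it errs on one of them. This has probability at most $1/3+1/3$.
\end{proof}

Corollary~\ref{cor:evasive} follows from Proposition~\ref{prop:connection} and Theorem~\ref{thm:lower}.

For completeness we recover Kothari's bound. A total Boolean function $f$ has a subfunction of full degree on $\deg(f)$ variables: keep the variables of a largest monomial and set the others to 0. This subfunction is evasive, so $\deg(f)=O(R(f)^{1/\beta_2})$. Block sensitivity satisfies $D(f)\leq bs(f)\deg(f)$ \cite{midrijanis} and $bs(f)=O(R(f))$ \cite{nisan}. Hence $D(f)=O(R(f)^{1+1/\beta_2})$.

\section{A Lower Bound for All Protocols}\label{sec:lower}

All logarithms and entropies are to base $e$. We assume that no path of a decision tree queries a location twice. For a partial array $v$, let $T|_v$ be the tree obtained from $T$ by answering all queries to filled locations according to $v$.

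Set
\[
z=\frac{1}{\beta(1+\kappa)} .
\]
By \eqref{eq:def} we have $1/\beta>1+\kappa$, so $z>1$. For a tree $T$ define
\[
Z(T)=\sum_{\text{leaves }\lambda}z^{\depth(\lambda)},\qquad \Phi(T)=\ln Z(T).
\]
A tree of depth $d$ has at most $w^d$ leaves, and it has at least $w$ leaves if $d\geq1$. Therefore
\begin{equation}\label{eq:size}
d\ln z\leq\Phi(T)\leq d\ln(wz),\qquad\text{and}\qquad \Phi(T)\geq\ln(wz)\ \text{ if } d\geq1 .
\end{equation}

The constants in \eqref{eq:def} are chosen for the next inequality.

\begin{lemma}\label{lem:local}
Every probability distribution $p$ on $\Sigma$ satisfies
\[
1-\frac{\max_a p(a)}{z}\ \geq\ \beta\,\bigl(H(p)+\ln z\bigr).
\]
\end{lemma}

\begin{proof}
Let $\theta=1+\kappa=1/(\beta z)$. By concavity of the logarithm, $H(p)+\sum_ap(a)c_a\leq\ln\sum_ae^{c_a}$ for all reals $c_a$. Take $c_a=\theta$ for one most likely symbol and $c_a=0$ for the others. Since $w-1=\kappa e^\theta$,
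\[
H(p)+\theta\max_ap(a)\leq\ln(e^\theta+w-1)=\theta+\ln\theta .
\]
By \eqref{eq:def}, $\theta+\ln\theta+\ln z=\theta-\ln\beta=1/\beta$. Add $\ln z$ to both sides and multiply by $\beta$.
\end{proof}

\begin{lemma}\label{lem:step}
For every tree $T$ there are numbers $\delta_\ell\geq0$, one for each location $\ell$ that it queries, such that $\sum_\ell\delta_\ell\geq\beta\Phi(T)$ and writing any symbol in location $\ell$ decreases $\Phi$ by at least $\delta_\ell$.
\end{lemma}

\begin{proof}
Choose a leaf $\lambda$ with probability $z^{\depth(\lambda)}/Z(T)$. For an internal node $u$, let $\mu(u)$ be the probability that the path to $\lambda$ passes through $u$. Let $p_u$ be the conditional distribution of the symbol by which it leaves $u$. The number $\ln Z(T)$ is the entropy of $\lambda$ plus $\ln z$ times its expected depth. The chain rule gives
\[
\Phi(T)=\sum_u\mu(u)\bigl(H(p_u)+\ln z\bigr).
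\]
Define
\[
\delta_\ell=\sum_{u\text{ queries }\ell}\mu(u)\left(1-\frac{\max_ap_u(a)}{z}\right).
\]
Lemma~\ref{lem:local} shows that $\sum_\ell\delta_\ell\geq\beta\Phi(T)$.

Now write $a$ in location $\ell$. The nodes that query $\ell$ have disjoint sets of leaves below them. Below such a node, the leaves reached through a symbol other than $a$ are deleted, and the weights of the other leaves are divided by $z$. All remaining weights are unchanged. So $Z$ is multiplied by
\[
1-\sum_{u\text{ queries }\ell}\mu(u)\left(1-\frac{p_u(a)}{z}\right)\leq1-\delta_\ell\leq e^{-\delta_\ell}. \qedhere
\]
\end{proof}

\begin{theorem}\label{thm:shrink}
Fix a rule for Alice and a tree $T$ of depth at most $t$. For $1\leq k\leq n$, let $v_k$ be the partial array when $k$ locations remain empty. Then
\[
\E\,\Phi(T|_{v_k})\leq t\ln(wz)\left(\frac{k+1}{n+1}\right)^{\beta}.
\]
\end{theorem}

\begin{proof}
Condition on the history until $m$ locations remain empty. The tree $T|_{v_m}$ queries only these locations, and the next arrival is uniform among them. By Lemma~\ref{lem:step}, whatever Alice writes, the conditional expectation of $\Phi(T|_{v_{m-1}})$ is at most $(1-\beta/m)\Phi(T|_{v_m})$. The result follows from \eqref{eq:size} and
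\[
\prod_{m=k+1}^n\left(1-\frac\beta m\right)\leq\exp\left(-\beta\sum_{m=k+1}^n\frac1m\right)\leq\left(\frac{k+1}{n+1}\right)^\beta . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower} and of the upper bound in Theorem~\ref{thm:yield}]
By averaging, we may assume that Bob uses a single tree $T$. If he queries one of the last $k$ locations, then $T|_{v_k}$ has depth at least 1, so $\Phi(T|_{v_k})\geq\ln(wz)$. Markov's inequality gives Theorem~\ref{thm:lower}.

The number of his queries to the last $k$ locations is at most $\depth(T|_{v_k})\leq\Phi(T|_{v_k})/\ln z$. If $k=\lfloor\rho n\rfloor\geq1$, then $(k+1)/(n+1)\leq2\rho$, and if $k=0$ the yield is 0. So we may take $C_w=2\ln(wz)/\ln z$.
\end{proof}

\section{A Protocol with Optimal Yield}\label{sec:protocol}

In this section we prove that $Y_w(\rho)\geq\rho^\beta$.

Alice keeps a {\em plan}, which assigns to each empty location the symbol she will write if it arrives next. Time is divided into short stages, and after each stage she revises a small part of the plan. The revision carries a message to Bob. The message points to a structure that lost unusually few locations during the stage, and the revision of that structure carries the next message.

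Two rates compete. Selecting structures whose locations arrive at rate $\gamma$ rather than 1 costs $\gamma\ln\gamma+1-\gamma$ units of information per empty location per unit time. Revisions can supply $\gamma\kappa$ units, even though later revisions obscure earlier ones. The supply exceeds the cost exactly when $\gamma>\beta$.

\subsection{The Ideal History of a Location}
For $\alpha\in[0,1]$, let $\nu_\alpha$ be the distribution on $\mathbb{Z}_w$ that gives probability $1-\alpha$ to 0 and is uniform on the other symbols. Its entropy is
\[
h(\alpha)=-\alpha\ln\alpha-(1-\alpha)\ln(1-\alpha)+\alpha\ln(w-1).
\]
The number $\pi_0=\kappa/(1+\kappa)$ is less than $1-1/w$. By \eqref{eq:def}, $h'(\pi_0)=\ln((w-1)/\kappa)=1+\kappa$, so $\pi_0h'(\pi_0)=\kappa$.

Fix $\rho$ and a rational $\gamma\in(\beta,1)$. The function $1/\gamma+\ln\gamma$ is decreasing on $(0,1)$, so \eqref{eq:def} gives $\gamma\ln\gamma+1-\gamma<\gamma\kappa$. Choose a rational $\pi\in(0,1-1/w)$ close enough to $\pi_0$ that
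\[
\gamma\ln\gamma+1-\gamma<\gamma\pi h'(\pi).
\]
For a small rational $\varepsilon>0$, put
\[
\eta=\gamma\varepsilon,\qquad \pi^+=\frac{\pi}{1-\eta},\qquad
\Delta=\eta\ln\frac\eta\varepsilon+(1-\eta)\ln\frac{1-\eta}{1-\varepsilon},\qquad I=h(\pi^+)-h(\pi).
\]
Then $\Delta=\varepsilon(\gamma\ln\gamma+1-\gamma)+O(\varepsilon^2)$ and $I=\varepsilon\gamma\pi h'(\pi)+O(\varepsilon^2)$. For all small enough $\varepsilon$ we therefore have $\pi^+<1-1/w$ and
\begin{equation}\label{eq:surplus}
\Delta<(1-\eta)I .
\end{equation}
Fix such an $\varepsilon$, and let $K$ be the least integer with $(1-\varepsilon)^K\leq\rho$.

For $\alpha\leq1-1/w$, the distribution $\nu_\alpha$ is a mixture of the uniform distribution and the point mass at 0, where the point mass has weight $1-\alpha w/(w-1)$. These weights multiply under convolution. So there is a rational $\alpha>0$ with $\nu_\alpha*\nu_\pi=\nu_{\pi^+}$. Define the probability kernel
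\[
Q(p'\mid p,x)=\frac{\nu_\alpha(p'-p)\,\nu_\pi(x-p')}{\nu_{\pi^+}(x-p)} .
\]

We now define random variables describing the history that we want a typical queried location to have. They are an arrival stage $\tau\in\{1,\ldots,K,\infty\}$, planned symbols $P_0,\ldots,P_K$, and a final symbol $X$. Start with $P_0=0$. For $j=1,\ldots,K$, perform the following steps with fresh randomness.
\begin{itemize}
\item If the location has not yet arrived, then with probability $\eta$ set $\tau=j$ and $X=P_{j-1}$.
\item If it has still not arrived, set $P_j=P_{j-1}+A$ with $A\sim\nu_\alpha$. Otherwise draw $P_j$ from $Q(\cdot\mid P_{j-1},X)$.
\end{itemize}
If it never arrives, set $\tau=\infty$ and $X=P_K+A$ with $A\sim\nu_\pi$. Revising the plan of a filled location does not change the array. It only prevents Bob from needing to know which locations were filled.

Let $\tau_j$ equal $\tau$ if $\tau\leq j$, and $*$ otherwise. The {\em records} before and after the $j$th revision are
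\[
S_j=(\tau_j,P_0,\ldots,P_{j-1}),\qquad W_j=(S_j,P_j),
\]
with $W_0=(*,0)$. If $\tau\leq j$, then $S_j$ determines $X$.

\begin{lemma}\label{lem:rate}
For $1\leq j\leq K$ we have $H(P_j\mid S_j)-H(P_j\mid P_{j-1},X)=(1-\eta)^jI$.
\end{lemma}

\begin{proof}
We first show that, given any value of $W_j$ with $\tau>j$, the difference $X-P_j$ has distribution $\nu_\pi$. This holds for $j=K$ by definition. For $j<K$, the difference is 0 with probability $\eta$. Otherwise, by backward induction, it has distribution $\nu_\alpha*\nu_\pi=\nu_{\pi^+}$. The mixture is $\nu_{(1-\eta)\pi^+}=\nu_\pi$.

By Bayes' rule, the distribution of $P_j$ given $(P_{j-1},X)$ and the event $\tau>j$ is $Q(\cdot\mid P_{j-1},X)$. The same holds on the event $\tau\leq j$ by construction. Hence $H(P_j\mid P_{j-1},X)$ is the expected entropy of $Q(\cdot\mid P_{j-1},X)$.

The event $\tau\leq j$ contributes equally to the two entropies in the lemma. The event $\tau>j$ has probability $(1-\eta)^j$. On this event the first entropy is $h(\alpha)$. The second is
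\[
H(A\mid A+A')=h(\alpha)+h(\pi)-h(\pi^+),
\]
where $A\sim\nu_\alpha$ and $A'\sim\nu_\pi$ are independent. The difference is $I$.
\end{proof}

All probabilities in the distribution of $(W_K,X)$ are rational. From now on $N$ is a large multiple of their common denominator, and $c$ is the number of possible values of $(W_K,X)$. A sequence of $N$ values is {\em typical for} a random variable $V$ if its empirical distribution is exactly the distribution of $V$. We use two standard counting facts \cite[Section 11.1]{ct}.
\begin{itemize}
\item[(T1)] If $\eta s$ is an integer, then $s$ independent trials of probability $\varepsilon$ have exactly $\eta s$ successes with probability at least $e^{-s\Delta}/(s+1)$.
\item[(T2)] Let $V,V'$ be functions of $(W_K,X)$. A sequence typical for $V$ has between $(N+1)^{-c}e^{NH(V'\mid V)}$ and $e^{NH(V'\mid V)}$ extensions to a sequence typical for $(V,V')$.
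\end{itemize}

By \eqref{eq:surplus}, we can choose $\xi>0$ and rates $r_1,\ldots,r_K$ with
\begin{equation}\label{eq:rates}
(1-\eta)^{j-1}\Delta<r_j<(1-\eta)^jI-\xi .
\end{equation}
Set
\[
M_j=\lceil e^{Nr_j}\rceil,\qquad M'_j=\lceil e^{N(H(P_j\mid P_{j-1},X)+\xi)}\rceil .
\]
Fix an integer $\Lambda$ with $\frac12(1-\varepsilon)^K\Lambda\ln w>\max_jr_j$, and an integer $B\geq1$. Note that $K$ and $\Lambda$ do not depend on $B$. Below, $o(1)$ refers to $N\to\infty$ with all other parameters fixed.

\subsection{Bob's Decision Tree}
We arrange the locations into nested {\em units}. A unit of level 0 is a {\em block} of $N$ locations. For $j\geq1$, a unit of level $j$ consists of a {\em seed} of $\Lambda NB^{j-1}$ locations and $B$ {\em pools}. Each pool contains one unit of level $j-1$ for each index in $\mathcal{M}_j=[M_j]^{B^{j-1}}$. All these parts are disjoint. The protocol uses a single unit of level $K$.

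We choose the following functions independently and uniformly at random; they will be fixed at the end.
\begin{itemize}
\item For each seed of level $j$, a function $g$ from its possible contents to $\mathcal{M}_j$.
\item For each block $E$ and each $j\in[K]$, a function $F_{E,j}:\Sigma^N\to[M_j]\times[M'_j]$. We call its two coordinates the {\em message} and the {\em check}.
\end{itemize}

When Bob {\em runs} a unit of level $j$, he reports an ordered list of $B^j$ blocks. He has queried each of them, and for each he has a guess in $\Sigma^N$ for its $j$th plan. To run a unit of level 0, he queries the block and guesses $0^N$.

To run a unit of level $j\geq1$, he queries the seed and applies $g$ to obtain an index $m\in\mathcal{M}_j$. He then does the following for each pool in turn.
\begin{enumerate}
\item He runs the unit with index $m$ in this pool, which reports $B^{j-1}$ blocks.
\item For each reported block $E$, with contents $x$ and guess $p$, he finds the first word $p'$ such that $(p,p',x)$ is typical for $(P_{j-1},P_j,X)$ and $F_{E,j}(p')$ has check 1. If there is none, he takes $p'=0^N$. The word $p'$ is his new guess for $E$.
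\item The $B^{j-1}$ messages of the values $F_{E,j}(p')$, in order, form the next index $m$.
\end{enumerate}
Finally he reports the blocks from all $B$ pools with their new guesses.

The number of queries satisfies $t_0=N$ and $t_j=\Lambda NB^{j-1}+Bt_{j-1}$, so
\begin{equation}\label{eq:depth}
t_K=NB^K\left(1+\frac{K\Lambda}{B}\right).
\end{equation}

\subsection{Alice's Rule}
For now, suppose that there are $K$ stages and that in each stage every empty location arrives independently with probability $\varepsilon$. The locations that remain empty after stage $K$ are called {\em late}, and they arrive afterwards.

Alice always writes the currently planned symbol. Initially the plan is 0 everywhere, and it changes only as described below. At the end of stage $j$ she processes every unit of level $j$ and may declare it {\em good}. A good unit of level $j$ has an ordered list of $B^j$ {\em chosen} blocks. Each chosen block has words $p_0=0^N,p_1,\ldots,p_j$ which, together with the arrival stages of its locations, make it typical for $W_j$. Every unit of level 0 is good, and its only block is chosen.

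To process a unit of level $j$, Alice tries the following steps.
\begin{enumerate}
\item In pool $s$, for each $s\in[B]$, she selects the first good unit all of whose chosen blocks are typical for $S_j$ after the arrivals of stage $j$. Let $m_s$ be its index. Let $m_{B+1}$ be any fixed index.
\item Let $E$ be the $i$th chosen block of the unit selected in pool $s$. She scans, in lexicographic order, the words $p_j$ that make $E$ typical for $W_j$. She stops at the first word with $F_{E,j}(p_j)=(m_{s+1}(i),1)$. This word becomes the plan for the empty locations of $E$.
\item She chooses a plan for the empty locations of the seed so that its final contents are mapped by $g$ to $m_1$.
\end{enumerate}
If all these steps succeed, the unit is good. Its chosen blocks are those of the $B$ selected units, in order.

If the top unit is good, Alice makes one last revision after stage $K$. She sets the plan on the late locations of each chosen block so that the block, with its final contents, is typical for $(W_K,X)$. This is possible by the choice of $N$: the block is typical for $W_K$, and each filled location contains the symbol that was planned when it arrived.

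\subsection{Analysis of the Protocol}

\begin{claim}\label{claim:good}
For each $j\leq K$, a unit of level $j$ is good with probability $1-o(1)$.
\end{claim}

\begin{proof}
We use induction on $j$; the case $j=0$ is trivial. Whether a unit of level $j-1$ is good, and which blocks it chooses, depend only on its own arrivals and random functions in stages before $j$. So different units in a pool behave independently.

A block typical for $W_{j-1}$ has $(1-\eta)^{j-1}N$ empty locations, which are divided by their records into at most $c$ classes. It becomes typical for $S_j$ if exactly an $\eta$ fraction of each class arrives in stage $j$. By (T1), this has probability at least $(N+1)^{-c}e^{-N(1-\eta)^{j-1}\Delta}$. For large $N$, the expected number of units in a pool that qualify in step (1) is therefore at least
\[
\frac12\left(M_j(N+1)^{-c}e^{-N(1-\eta)^{j-1}\Delta}\right)^{B^{j-1}}.
\]
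This tends to infinity by \eqref{eq:rates}. By independence, all $B$ pools contain a qualifying unit with probability $1-o(1)$.

In step (2), fact (T2) provides at least $(N+1)^{-c}e^{NH(P_j\mid S_j)}$ words to scan. The function $F_{E,j}$ has not been used before, so these words have the required value independently, each with probability $1/(M_jM'_j)$. By Lemma~\ref{lem:rate} and \eqref{eq:rates}, the expected number of successes tends to infinity. Thus all $B^j$ scans succeed with probability $1-o(1)$.

In step (3), with probability $1-o(1)$ the seed has at least $\frac12(1-\varepsilon)^K\Lambda NB^{j-1}$ empty locations. By the choice of $\Lambda$, the number of its completions then exceeds $|\mathcal{M}_j|$ by a factor that tends to infinity. Since $g$ is independent of $m_1$ and of the arrivals, it maps some completion to $m_1$ with probability $1-o(1)$.
\end{proof}

\begin{claim}\label{claim:decode}
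With probability $1-o(1)$, the top unit is good and Bob reports exactly its chosen blocks.
\end{claim}

\begin{proof}
Condition on the arrivals, on the functions $g$, and on the outcomes of all of Alice's scans. This determines everything she does, including the chosen blocks and the final array. By Claim~\ref{claim:good}, we may assume that the top unit is good.

Let $E$ be one of its chosen blocks, with final contents $x$, and let $j\in[K]$. Call a word $p'\neq p_j$ an {\em impostor} if $(p_{j-1},p',x)$ is typical for $(P_{j-1},P_j,X)$ and $F_{E,j}(p')$ has check 1. By (T2), at most $e^{NH(P_j\mid P_{j-1},X)}$ words meet the first condition.

The function $F_{E,j}$ was scanned only once, for a target value with check 1, and the scan stopped at $p_j$. Under our conditioning, $F_{E,j}(p')$ is therefore uniform if $p'$ was not scanned, and uniform on the values other than the target if it was. In both cases its check is 1 with probability at most $1/M'_j$. A union bound over $E$, $j$ and $p'$ shows that an impostor exists with probability at most $KB^Ke^{-\xi N}=o(1)$.

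Suppose there are no impostors. We show by induction on $j$ that, for the top unit and every unit selected within it, running a unit of level $j$ reports its chosen blocks with the correct words $p_j$. This is clear for $j=0$. For $j\geq1$, the seed gives Bob the index $m_1$. Given $m_s$, he runs the unit selected in pool $s$, and by induction he obtains its chosen blocks and their words $p_{j-1}$.

Each of these blocks is typical for $(W_K,X)$, so the true word $p_j$ passes both of Bob's tests. No other word does. He therefore recovers each $p_j$, and their messages give him $m_{s+1}$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:yield}]
Fix the random functions so that the event in Claim~\ref{claim:decode} has probability $1-o(1)$ over the arrivals alone. On this event Bob queries $B^K$ blocks, each with exactly $(1-\eta)^KN$ late locations.

To return to a random permutation, add dummy locations that Bob never queries, so that there are $n$ locations in all. End stage $j$ when $\lfloor(1-\varepsilon)^jn\rfloor$ locations remain empty. As $n\to\infty$ with the tree fixed, the arrival stages of its locations converge in distribution to the independent stages used above. The probability that $\sigma_n$ is not a dummy tends to 0, so the symbol $b$ has no effect in the limit. Every late location is among the last $\lfloor\rho n\rfloor$.

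Let $n\to\infty$, then $N\to\infty$, and then $B\to\infty$. By \eqref{eq:depth},
\[
Y_w(\rho)\ \geq\ (1-\eta)^K\ \geq\ (1-\varepsilon)^{\gamma K}\ \geq\ \bigl((1-\varepsilon)\rho\bigr)^\gamma .
\]
The second inequality uses $(1-\varepsilon)^\gamma\leq1-\gamma\varepsilon$, and the third uses the minimality of $K$. Finally let $\varepsilon\to0$ and $\gamma\to\beta$.
\end{proof}

The number of Bob's queries to the last $k$ locations is at most $\depth(T|_{v_k})$. Together with Theorem~\ref{thm:shrink}, the protocol therefore identifies the shrinkage exponent.

\begin{corollary}\label{cor:barrier}
There is a constant $C$ such that
\[
\E\,\depth(T|_{v_k})\leq C\,(k/n)^\gamma\,\depth(T)
\]
for all $1\leq k\leq n$, all trees $T$ and all rules for Alice if and only if $\gamma\leq\beta_w$.
\end{corollary}

The protocol does not show that Theorem~\ref{thm:lower} is tight for $k=1$. It uses far more locations than queries, and it reaches only a tiny fraction of the late ones. A better bound relating $D(f)$ and $R(f)$ might exploit this by using that $n$ is polynomial in $t$. It might also choose the order after inspecting the algorithm, or use that Alice's rule comes from a polynomial of full degree. Corollary~\ref{cor:barrier} shows that this route needs some such additional input.

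\begin{ques}
Is there a $\delta>0$ such that $q_2(n)=\Omega(n^{\beta_2+\delta})$?
\end{ques}

By Section~\ref{sec:connection}, a positive answer would improve Kothari's exponent.

\end{document}
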